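\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\begin{center}
{\LARGE\bf The universal $R$-matrix of non-standard\\[4pt]
quantum $sl(2,\R)$ by dimensional analysis}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
A short proof is given that the Ballesteros--Herranz element is a
universal $R$-matrix for the non-standard (Jordanian) deformation of
$sl(2,\R)$. One commutator settles the intertwining property for the
Cartan generator. The same property for the other two generators, and the
quantum Yang--Baxter equation, then follow by counting weights.
\end{abstract}

\bigskip

Solutions of the quantum Yang--Baxter equation (YBE)
\begin{equation}
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}
\label{ybe}
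\end{equation}
underlie many integrable models \cite{Yang,Baxter}, and Hopf algebras are
a systematic source of them \cite{Dr}. Let $\mathcal A$ be a Hopf algebra
with coproduct $\Delta$, and let $\sigma$ exchange the two factors of
$\mathcal A\otimes\mathcal A$. Following \cite{BH}, we call an invertible
$\cR\in\mathcal A\otimes\mathcal A$ a {\em quantum universal $R$-matrix}
when it satisfies (\ref{ybe}) and
\begin{equation}
\cR\,\Delta(X)\,\cR^{-1}=\sigma\circ\Delta(X)
\qquad\text{for all } X\in\mathcal A .
\label{int}
\end{equation}
The pair $(\mathcal A,\cR)$ is a {\em triangular} Hopf algebra if, in
addition,
\begin{equation}
\cR_{21}\cR=1,\qquad
(\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad
(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\label{tri}
\end{equation}

Ballesteros and Herranz \cite{BH} proved that the non-standard deformation
of $sl(2,\R)$ \cite{Demidov,Ohn} has a universal $R$-matrix which is a
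product of two exponentials. This element was already known for the Borel
subalgebra \cite{Og,TT}. Their proof quotes that case, which includes the
YBE, and treats the lowering generator by summing two series of iterated
commutators. Shariati, Aghamohammadi and Khorrami \cite{SAK} likewise start
from the Borel case, in the form due to Vladimirov \cite{V1}. They show that
the error in (\ref{int}) for the lowering generator vanishes, by means of a
contraction to the Poincar\'e algebra, a normal ordering, and a study of
the lowest order in the deformation parameter. The shortest earlier proof
known to us uses the Jordanian twist \cite{GGS,Og}. There one passes to
nonlinear generators, computes that all three become primitive after
twisting \cite{ACCS}, verifies the cocycle equation (see \cite{KLM} for a
quick way), and applies Drinfel'd's twisting theorem \cite{Dr2}.

In this letter we show that only the easiest of those three computations
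is needed. The rest is forced by the familiar fact that the deformation
parameter carries a dimension. We owe to \cite{SAK} the device of looking
at the lowest order of the error. Deriving the YBE from the uniqueness of
an intertwiner is an old strategy, used for instance in \cite{Jimbo,ABRR}.
What we have not seen elsewhere is the reduction of the whole theorem to
the single Cartan generator.

Let $z$ be a formal parameter. In the basis of \cite{BH}, the Hopf algebra
$U_z sl(2,\R)$ is the $z$-adically complete $\R[[z]]$-algebra with
generators $A,A_+,A_-$, relations
\begin{equation}
[A,A_+]=\frac{e^{2zA_+}-1}{z},\qquad
[A,A_-]=-2A_-+zA^2,\qquad
[A_+,A_-]=A,
\label{rel}
\end{equation}
and coproduct
\begin{equation}
\begin{aligned}
\Delta(A_+)&=1\otimes A_++A_+\otimes 1,\\
\Delta(A)&=1\otimes A+A\otimes e^{2zA_+},\\
\Delta(A_-)&=1\otimes A_-+A_-\otimes e^{2zA_+}.
\end{aligned}
\label{cop}
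\end{equation}
The counit and the antipode will play no part. We write $U_k$ for the
$k$-th completed tensor power of this algebra. It is generated by $k$
commuting copies of $A,A_\pm$, and an element of $U_k$ divisible by every
power of $z$ is zero.

Assign the weights
\begin{equation}
\wt(A)=0,\qquad \wt(A_\pm)=\pm2,\qquad \wt(z)=-2 .
\label{wt}
\end{equation}
Since $zA_+$ has weight zero, the relations (\ref{rel}) are homogeneous.
Hence there is a continuous $\R$-linear derivation $\partial$ of $U_k$ that
multiplies each monomial in $z$ and the generators by its total weight. We
say that $D\in U_k$ has {\em weight} $w$ if $\partial D=wD$. Weights add
under multiplication, and by (\ref{cop}) the coproduct preserves them.

The key observation is that commuting with $A$ detects the weights of the
generators but not that of $z$. Let $H\in U_k$ be congruent modulo $z$ to
the sum of the $k$ copies of $A$. The derivations $[H,\,\cdot\,]$ and
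$\partial$ preserve $zU_k$, and by (\ref{rel}) they agree modulo $z$ on the
generators. They therefore agree modulo $z$ on all of $U_k$. If $D=z^nY$
has weight $w$, the Leibniz rule gives $z^n\partial Y=(w+2n)D$, so that
\begin{equation}
[H,D]\equiv(w+2n)\,D \pmod{z^{n+1}}
\qquad\text{for $D\in z^nU_k$ of weight $w$.}
\label{key}
\end{equation}
In particular, if $P,Q\in U_k$ have weight zero and are congruent to $1$
modulo $z$, then
\begin{equation}
PHP^{-1}=QHQ^{-1}\quad\Longrightarrow\quad P=Q .
\label{uni}
\end{equation}
Indeed, $D=Q^{-1}P-1$ has weight zero, commutes with $H$, and is divisible
by $z$. Whenever it is divisible by $z^n$ with $n\ge1$, (\ref{key}) shows
that it is divisible by $z^{n+1}$. Thus $D=0$.

We can now prove the theorem of \cite{BH}.

\medskip
\noindent
{\bf Proposition.}
{\em A quantum universal $R$-matrix for $U_z sl(2,\R)$ is given by}
\begin{equation}
\cR=\exp\{-zA_+\otimes A\}\,\exp\{zA\otimes A_+\}.
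\label{R}
\end{equation}

\noindent
{\sl Proof}. Put $F=\exp\{zA\otimes A_+\}$, so that $\cR=F_{21}^{-1}F$.
Note that $\cR$ has weight zero and that $\cR\equiv1\pmod z$.

We begin with (\ref{int}) for $X=A$. The exponent $zA\otimes A_+$ commutes
with $A\otimes e^{2zA_+}$ and with
\[
[zA\otimes A_+,\,1\otimes A]=A\otimes(1-e^{2zA_+}).
\]
Consequently
\begin{equation}
F\,\Delta(A)\,F^{-1}=\Delta(A)+A\otimes(1-e^{2zA_+})
=1\otimes A+A\otimes1 .
\label{one}
\end{equation}
The right-hand side is fixed by $\sigma$, so it also equals
$F_{21}\,(\sigma\circ\Delta(A))\,F_{21}^{-1}$. This is (\ref{int}) for
$X=A$.

Next, consider the algebra homomorphisms $\phi(X)=\cR\Delta(X)\cR^{-1}$ and
$\psi(X)=\sigma\circ\Delta(X)$. They agree on $A$, and by (\ref{cop}) they
agree modulo $z$. Suppose that they agree modulo $z^n$ for some $n\ge1$.
The differences $D_\pm=\phi(A_\pm)-\psi(A_\pm)$ then lie in $z^nU_2$ and
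have weight $\pm2$. Take $H=\phi(A)=\psi(A)$. Since
$[A,A_\pm]\equiv\pm2A_\pm\pmod z$, we have
\begin{equation}
[H,D_\pm]=(\phi-\psi)([A,A_\pm])\equiv\pm2D_\pm\pmod{z^{n+1}}.
\label{cmp}
\end{equation}
By (\ref{key}), the same commutator is congruent to $(\pm2+2n)D_\pm$. Hence
$D_\pm\equiv0\pmod{z^{n+1}}$, and $\phi$ and $\psi$ agree modulo $z^{n+1}$.
By induction $\phi=\psi$, which proves (\ref{int}).

Finally, let
$H_{123}=(\Delta\otimes\id)\Delta(A)=(\id\otimes\Delta)\Delta(A)$, and let
$H_{ijk}$ be obtained by placing its three tensor factors in the positions
$i,j,k$. By (\ref{int}), conjugation by $\cR_{ij}$ takes $H_{ijk}$ to
$H_{jik}$, and conjugation by $\cR_{jk}$ takes it to $H_{ikj}$. This gives
\begin{equation}
\begin{aligned}
&H_{123}\xrightarrow{\ \cR_{23}\ }H_{132}
\xrightarrow{\ \cR_{13}\ }H_{312}\xrightarrow{\ \cR_{12}\ }H_{321},\\
&H_{123}\xrightarrow{\ \cR_{12}\ }H_{213}
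\xrightarrow{\ \cR_{13}\ }H_{231}\xrightarrow{\ \cR_{23}\ }H_{321}.
\end{aligned}
\label{chain}
\end{equation}
Thus both sides of (\ref{ybe}) conjugate $H_{123}$ into $H_{321}$. They have
weight zero and are congruent to $1$ modulo $z$, so they are equal by
(\ref{uni}). \hfill$\square$

\medskip

The relations (\ref{tri}) hold as well. The first is immediate from
$\cR=F_{21}^{-1}F$. For the others, apply $\Delta\otimes\id$ and
$\id\otimes\Delta$ to (\ref{int}) with $X=A$. This shows that
$(\Delta\otimes\id)\cR$ and $(\id\otimes\Delta)\cR$ conjugate $H_{123}$ into
$H_{312}$ and $H_{231}$, respectively. By (\ref{chain}), so do
$\cR_{13}\cR_{23}$ and $\cR_{13}\cR_{12}$, and (\ref{uni}) applies again.

The same principle relates the two formulas for this $R$-matrix found in
the literature. By (\ref{uni}), $\cR$ is the only element of weight zero,
congruent to $1$ modulo $z$, that satisfies (\ref{int}) for $X=A$. In terms
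of $J_+=A_+$ and $J_3=e^{-zA_+}A$, the Borel $R$-matrix used in
\cite{V1,SAK} is
\begin{equation}
\exp\left\{\frac{z\Delta(J_+)}{\sinh(z\Delta(J_+))}
\bigl(J_3\otimes\sinh(zJ_+)-\sinh(zJ_+)\otimes J_3\bigr)\right\}.
\end{equation}
It has these three properties, and so it equals (\ref{R}). This recovers
the identification made in \cite{V2}.

To conclude, we point out how little of the algebra has been used. The
only explicit calculation is the well known identity (\ref{one}), which is
equation (4.13) of \cite{ACCS}. No nonlinear generators, cocycle equation,
twisting theorem, Poincar\'e--Birkhoff--Witt basis or representation theory
were required. The formulas involving $A_-$ entered only through their
homogeneity and their limit $z\to0$. For this reason the proof applies
without change to the non-standard quantum $(1+1)$ Poincar\'e algebra of
\cite{RR}, with $A=e^{zP_+}K$ and $A_\pm=P_\pm$.

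\end{document}
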